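\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conventions}[Theorem]{Conventions}

\newcommand{\mbN}{\mathbb{N}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfi}{\mathfrak{i}}
\newcommand{\mfj}{\mathfrak{j}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\OX}{\mcO_{X}}
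\newcommand{\OXx}{\mcO_{X,x}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}

\title{Classification of categorical subspaces of non-noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanda classified the prelocalizing, localizing, closed, and bilocalizing subcategories of quasi-coherent sheaves on a locally noetherian scheme by filters of ideal sheaves. We determine how far these classifications extend. On a quasi-compact quasi-separated scheme, the first one holds if and only if an Artin--Rees condition is satisfied on the overlaps of an affine cover. This is always the case if the scheme is separated. The localizing subcategories are classified on every quasi-compact quasi-separated scheme, and the bilocalizing ones on every quasi-compact scheme. Examples show that none of these hypotheses can be omitted. One of them is a scheme with three points and a closed subcategory that does not come from a closed subscheme.
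\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Gabriel \cite{Gabriel}, a class of modules which is stable under subquotients and direct sums can be recovered from the cyclic modules in it, and so from a filter of ideals. Kanda \cite{Kanda} proved the same for the category $\QCoh X$ of quasi-coherent sheaves on a locally noetherian scheme $X$, although $\OX$ is usually not a generator of this category. Gabriel's theorem needs no finiteness hypothesis. The subject of this paper is what becomes of Kanda's theorem when the noetherian hypothesis is removed.

Four kinds of subcategories are involved.

\begin{Definition}
A full subcategory of a Grothendieck category is \emph{prelocalizing} if it is stable under subobjects, quotients, and direct sums. A prelocalizing subcategory is called
\begin{enumerate}
\item \emph{localizing} if it is stable under extensions,
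\item \emph{closed} if it is stable under direct products,
\item \emph{bilocalizing} if it has both of these properties.
\end{enumerate}
\end{Definition}

To a prelocalizing subcategory $\mcY$ of $\QCoh X$ we attach the filter of quasi-coherent ideals
\[
\mcF(\mcY)=\{\,I\subset\OX\mid\OX/I\in\mcY\,\}.
\]
A filter is \emph{local} if membership in it can be tested locally on $X$ (Definition~\ref{def:filter}). On a quasi-compact scheme this is no restriction.

\begin{Theorem}[{Kanda \cite[Theorem~1.3]{Kanda}}]\label{thm:Kanda}
If $X$ is locally noetherian, then $\mcY\mapsto\mcF(\mcY)$ is a bijection from the prelocalizing subcategories of $\QCoh X$ to the local filters of $\OX$. The localizing, closed, and bilocalizing subcategories correspond to the local filters which are closed under products, principal, and both, respectively.
\end{Theorem}

For non-noetherian schemes, the closest earlier results are the following. Gabber showed that the closed subcategories correspond to the closed subschemes when $X$ is separated (\cite[Proposition~A.5]{Brandenburg}; see \cite[Theorem~4.1]{Smith} for the quasi-projective case). Brandenburg \cite{Brandenburg}, working with quasi-separated schemes, records that Rosenberg \cite[A1.2.6]{Rosenberg} had asserted this correspondence without proof. Garkusha \cite{Garkusha} classified, on a quasi-compact quasi-separated scheme, those localizing subcategories which are of finite type and are tensor ideals. In another direction, Rogalski \cite{Rogalski} used systems of filters to treat quotients of categories with compact projective generators.

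Our first result is a necessary and sufficient condition for the bijection in Theorem~\ref{thm:Kanda}. We call a scheme \emph{noetherian at infinity} if it is the union of a quasi-compact open subscheme and a locally noetherian open subscheme. This class contains all quasi-compact schemes and all locally noetherian schemes.

\begin{Definition}\label{def:AR}
Let $U=\Spec A$ and $V=\Spec B$ be open affine subschemes of a quasi-separated scheme. Choose a finitely generated ideal $\mfj\subset B$ with zero locus $V\setminus U$. We call $(U,V)$ an \emph{Artin--Rees pair} if
\[
\Gamma(U\cap V,\widetilde{E})=\mfj\cdot E
\]
for every ideal $\mfa\subset A$ and every injective $A/\mfa$-module $E$. The right-hand side is the subgroup generated by the products $b|_{U\cap V}\,e|_{U\cap V}$ with $b\in\mfj$ and $e\in E$.
\end{Definition}

The choice of $\mfj$ is irrelevant. The condition holds if $U\cup V$ is separated, and also if $A$ is noetherian (Proposition~\ref{prop:pairs}). When $U\cap V$ is principal in $U$, it can be expressed by colon ideals of $A$ (Proposition~\ref{prop:colon}).

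\begin{Theorem}[Theorem~\ref{thm:preloc} and Corollary~\ref{cor:sep}]\label{intro:preloc}
Let $X$ be a quasi-separated scheme which is noetherian at infinity, and let $\mcU$ be any open affine cover of $X$. Then $\mcY\mapsto\mcF(\mcY)$ is a bijection
\[
\{\,\text{prelocalizing subcategories of }\QCoh X\,\}\to\{\,\text{local filters of }\OX\,\}
\]
if and only if $(U,V)$ is an Artin--Rees pair for all $U,V\in\mcU$. In particular, it is a bijection for every quasi-compact separated scheme, as well as for every locally noetherian scheme.
\end{Theorem}

The other three classifications hold in cases where this condition fails.

\begin{Theorem}[Theorems~\ref{thm:loc}, \ref{thm:closed}, and \ref{thm:biloc}]\label{intro:others}
Let $X$ be a scheme.
\begin{enumerate}
\item If $X$ is quasi-separated and noetherian at infinity, then the localizing subcategories of $\QCoh X$ correspond bijectively to the local Gabriel filters of $\OX$.
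\item If all local rings of $X$ are noetherian, then the closed subcategories of $\QCoh X$ correspond bijectively to the closed subschemes of $X$.
\item If $X$ is noetherian at infinity, then the bilocalizing subcategories of $\QCoh X$ correspond bijectively to the idempotent quasi-coherent ideals of $\OX$.
\end{enumerate}
\end{Theorem}

No compatibility with tensor products is assumed in (1), and no separation axiom is assumed in (2) or (3). The most familiar non-separated scheme already shows that the noetherian hypothesis in Theorem~\ref{thm:Kanda} cannot simply be deleted.

\begin{Theorem}[Corollaries~\ref{cor:line1} and \ref{cor:line2}]\label{intro:line}
Let $X$ be the affine line with doubled origin over a ring $R$.
\begin{enumerate}
\item The bijection in Theorem~\ref{intro:preloc} holds for $X$ if and only if $R$ is noetherian.
\item Every closed subcategory of $\QCoh X$ comes from a closed subscheme if and only if all local rings of $R$ are noetherian.
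\end{enumerate}
\end{Theorem}

Together with Gabber's theorem and four examples, these results decide each of the four classifications for each combination of quasi-compactness, quasi-separatedness, and separatedness. See Table~\ref{table}. Every negative entry is witnessed by a proper subcategory of the given kind which contains $\OX$, and which therefore has the same filter as $\QCoh X$. We do not enumerate the subcategories that filters miss, and for closed subcategories we do not obtain a general criterion like Theorem~\ref{intro:preloc}.

\begin{table}[ht]\footnotesize
\caption{Does the classification by filters hold for all schemes in the class?}\label{table}
\begin{tabular}{lllll}
\toprule
Class of schemes & Prelocalizing & Localizing & Closed & Bilocalizing\\
\midrule
quasi-compact, separated & yes (\ref{cor:sep}) & yes & yes & yes\\
quasi-compact, quasi-separated & no & yes (\ref{thm:loc}) & no (\ref{ex:closed}) & yes\\
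quasi-compact & no & no (\ref{ex:qc}) & no & yes (\ref{thm:biloc})\\
separated & no & no (\ref{ex:sep}) & yes (Gabber) & yes (Gabber)\\
quasi-separated & no & no & no & no (\ref{ex:cantor})\\
\bottomrule
\end{tabular}
\end{table}

Kanda's proof reduces to affine schemes by means of the atom spectrum, and it depends on a supply of associated points which is not available here. We ask instead whether a prelocalizing subcategory $\mcY$ is preserved by restricting to an open affine subscheme and pushing forward again. Artin--Rees pairs give the exact answer (Proposition~\ref{prop:key}). When the answer is negative, the defect is still bounded: if $X$ is quasi-separated and covered by $n$ open affine subschemes, then a sheaf lying locally in $\mcY$ has a filtration of length $n$ with factors in $\mcY$ (Theorem~\ref{thm:nilp}). This bound is optimal (Example~\ref{ex:sharp}).

Section~\ref{sec:filters} sets up the relation between subcategories and filters on an arbitrary scheme. Section~\ref{sec:local} compares a subcategory with its restrictions to open affine subschemes. Sections~\ref{sec:preloc} to~\ref{sec:biloc} take up the four kinds of subcategories in turn, each with its counterexamples.

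\begin{Conventions}
Rings are commutative. For every scheme $X$, the category $\QCoh X$ is a Grothendieck category (Gabber; see \cite[Tag~077P]{Stacks}). Subobjects, intersections, products, and injective envelopes of sheaves are taken in $\QCoh X$. For an open affine subscheme $U=\Spec A$ we identify $\QCoh U$ with $\Mod A$. The functor $M\mapsto M(U)$ is exact and preserves direct sums. If $P$ is an $A$-module and $W\subset U$ is open, then $P(W)$ means $\Gamma(W,\widetilde P)$.
\end{Conventions}

\section{Subcategories and filters}\label{sec:filters}

In this section $X$ is an arbitrary scheme. We show that each local filter comes from a distinguished subcategory, and we introduce the maps from which most of our counterexamples are built.

For an object $M$ of a Grothendieck category, $\gen{M}$ denotes the smallest prelocalizing subcategory containing $M$. Its objects are the subobjects of quotients of direct sums of copies of $M$. We write $\mcY_1*\mcY_2$ for the class of objects having a subobject in $\mcY_1$ with quotient in $\mcY_2$.

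\begin{Proposition}\label{prop:facts}\leavevmode
\begin{enumerate}
\item The operation $*$ is associative and preserves the property of being prelocalizing.
\item A prelocalizing subcategory $\mcY$ is closed if and only if each object $M$ has a smallest subobject $L$ with $M/L\in\mcY$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\cite[Propositions~4.2 and 11.2]{Kanda}.
\end{proof}

We write $\mcY^{*n}$ for the $n$-fold product, with $\mcY^{*0}=0$.

\begin{Definition}[{cf.\ \cite[Definition~9.5]{Kanda}}]\label{def:filter}
A \emph{filter} of $\OX$ is a nonempty set $\mcF$ of subobjects of $\OX$ which is stable under finite intersections and under passing to larger subobjects. It is \emph{principal} if it has a smallest element. It is \emph{local} if it contains every $I\subset\OX$ with the following property: each point has an open affine neighborhood $U$ such that $I'|_U\subset I|_U$ for some $I'\in\mcF$.
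\end{Definition}

Principal filters are local, and so are all filters on a quasi-compact scheme. A filter $\mcF$ of ideals of a ring is a \emph{Gabriel filter} if it contains every ideal $\mfb$ for which there is $\mfa\in\mcF$ with $(\mfb:a)\in\mcF$ for all $a\in\mfa$.

\begin{Theorem}[Gabriel]\label{thm:Gabriel}
For a ring $A$, the assignment $\mcY\mapsto\{\,\mfa\mid A/\mfa\in\mcY\,\}$ is a bijection from the prelocalizing subcategories of $\Mod A$ to the filters of ideals of $A$. A module lies in $\mcY$ if and only if the annihilator of each of its elements lies in the filter. Localizing subcategories correspond to Gabriel filters.
\end{Theorem}

\begin{proof}
\cite[Section~V.2]{Gabriel} or \cite[Sections~VI.4 and VI.5]{Stenstrom}.
\end{proof}

\begin{Definition}
For a filter $\mcF$ of $\OX$, let $\mcY(\mcF)$ consist of the sheaves $M$ such that, for every open affine $U$ and every $m\in M(U)$, some $I\in\mcF$ satisfies $I(U)m=0$. A subcategory is called \emph{standard} if it equals $\mcY(\mcF)$ for a local filter $\mcF$. For $I\subset\OX$, put $\mcY_I=\{\,M\mid IM=0\,\}$.
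\end{Definition}

The subcategory $\mcY(\mcF)$ is prelocalizing. Its defining condition only has to be checked on one open affine cover: it passes to principal open subsets of the members of the cover, and any open affine subscheme is a finite union of such subsets.

\begin{Proposition}\label{prop:standard}
Let $\mcF$ be a local filter of $\OX$.
\begin{enumerate}
\item $\mcF(\mcY(\mcF))=\mcF$.
\item $\mcY(\mcF)$ is closed if and only if $\mcF$ has a smallest element $I$. In this case $\mcY(\mcF)=\mcY_I$.
\item $\mcY_I$ is bilocalizing if and only if $I^2=I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) We have $\OX/I\in\mcY(\mcF)$ if and only if, on each open affine subscheme, $I$ contains the restriction of a member of $\mcF$. Since $\mcF$ is local, this means $I\in\mcF$.

(2) If $\mcY(\mcF)$ is closed, then $\mcF$ has a smallest element by (1) and Proposition~\ref{prop:facts}. If $I$ is the smallest element, then $\mcY(\mcF)=\mcY_I$, and $IM$ is the smallest subobject of $M$ with quotient in $\mcY_I$.

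(3) This follows from $\mcY_I*\mcY_I=\mcY_{I^2}$.
\end{proof}

Thus the subcategories of a given kind are classified by their local filters exactly when all of them are standard. A proper subcategory containing $\OX$ is never standard.

\begin{Definition}\label{def:residue}
Let $A$ be a ring and $f\in A$. A \emph{Pr\"ufer sequence} for $f$ is a sequence $(e_n)_{n\geq0}$ in $A$ with $e_0=0$ and $fe_{n+1}=e_n$. For each $A$-module $P$ it defines an $A$-linear map
\[
P_f\to P,\qquad p/f^n\mapsto e_np.
\]
Let $U=\Spec A$ and $V$ be open affine subschemes of $X$ such that $U\cap V$ is the subset $D(f)$ of $U$. For $M\in\QCoh X$, the \emph{residue map} is the composite
\[
\theta\colon M(V)\to M(U\cap V)=M(U)_f\to M(U).
\]
\end{Definition}

The residue map is natural in $M$. It kills each section whose restriction to $U\cap V$ extends to $U$. Each element of its image is killed by a power of $f$, because $f^ne_n=0$. On the direct image of $\mcO_U$ it sends $1/f$ to $e_1$.

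\begin{Example}\label{ex:basic}
Let $K=\mbQ(t)$. For $a\in\mbN$, let $R_a=\mbQ[t]_{(t-a)}$, and let $A_a=R_a\oplus K/R_a$ be the ring in which $K/R_a$ is an ideal of square zero. Then $A_a[1/(t-a)]=K$. The classes of $(t-a)^{-n}$ in $K/R_a$ form a Pr\"ufer sequence for $t-a$ with $e_1\neq0$. The associated map $\theta_a\colon K\to A_a$ is the projection onto $K/R_a$.
\end{Example}

\section{Localization of prelocalizing subcategories}\label{sec:local}

Throughout this section $X$ is quasi-separated. For an open affine subscheme $U$, the immersion $i_U\colon U\to X$ is then quasi-compact, so $i_{U*}$ preserves quasi-coherence and directed unions. We put $M^U=i_{U*}(M|_U)$.

Let $\mcY$ be a prelocalizing subcategory of $\QCoh X$, and let $\mcY|_U$ be the class of modules isomorphic to $N(U)$ for some $N\in\mcY$. Every submodule $P\subset N(U)$ extends to a subobject of $N$, namely the inverse image of $i_{U*}P$ under $N\to N^U$. Hence $\mcY|_U$ is prelocalizing. So is
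\[
\hY=\{\,M\in\QCoh X\mid M(U)\in\mcY|_U\text{ for every open affine }U\,\},
\]
which contains $\mcY$. Replacing $N$ by its image in $N^U$, we also see that
\begin{equation}\label{eq:lattice}
\text{for each }P\in\mcY|_U\text{ there is }N\subset i_{U*}P\text{ with }N\in\mcY\text{ and }N(U)=P.
\end{equation}

\begin{Lemma}\label{lem:push}
For $M\in\QCoh X$ and open affine subschemes $U$ and $V$, the module $M^U(V)$ belongs to $\gen{M(V)}$. In particular, $M|_V=0$ implies $M^U|_V=0$, and $P\in\mcY|_U$ implies $i_{U*}P\in\hY$.
\end{Lemma}

\begin{proof}
Cover $U\cap V$ by finitely many principal open subsets $D(g_l)$ of $V$. Then $M^U(V)=M(U\cap V)$ embeds into $\bigoplus_lM(V)_{g_l}$, and each summand is a direct limit of copies of $M(V)$.
\end{proof}

\begin{Proposition}\label{prop:hull}
The filter $\mcF=\mcF(\hY)$ is local, and $\hY=\mcY(\mcF)$. For each open affine $U$, the set $\mcF|_U=\{\,I(U)\mid I\in\mcF\,\}$ is the filter corresponding to $\mcY|_U$. The subcategory $\mcY$ is standard if and only if $\mcY=\hY$.
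\end{Proposition}

\begin{proof}
Let $U=\Spec A$. If $I\in\mcF$, then $A/I(U)\in\mcY|_U$. Conversely, let $A/\mfa\in\mcY|_U$, and let $I$ be the kernel of $\OX\to i_{U*}(A/\mfa)$. Then $I(U)=\mfa$, and $I\in\mcF$ by Lemma~\ref{lem:push}. This proves the assertion on $\mcF|_U$, and Theorem~\ref{thm:Gabriel} gives $\hY=\mcY(\mcF)$.

If $I\subset\OX$ locally contains members of $\mcF$, then $\OX/I\in\mcY(\mcF)=\hY$, so $I\in\mcF$. Thus $\mcF$ is local and $\hY$ is standard. Finally, a standard subcategory $\mcY$ is defined by conditions on the individual modules $M(U)$, so it equals $\hY$.
\end{proof}

We now turn to Artin--Rees pairs. In the notation of Definition~\ref{def:AR}, put $W=U\cap V$. If $E(W)=\mfj\cdot E$, then the $B$-module $E(W)$ satisfies $E(W)=\mfj E(W)$, and therefore
\begin{equation}\label{eq:powers}
E(W)=\mfj^k\cdot E\quad\text{for all }k\geq1.
\end{equation}
Any other choice of $\mfj$ contains a power of the given one, so the definition does not depend on the choice.

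\begin{Proposition}\label{prop:key}
Let $U=\Spec A$ be an open affine subscheme of $X$, and let $\mcU$ be an open affine cover of $X$. The following are equivalent.
\begin{enumerate}
\item For every prelocalizing subcategory $\mcY$ and every $P\in\mcY|_U$, we have $i_{U*}P\in\mcY$.
\item $(U,V)$ is an Artin--Rees pair for every open affine $V$.
\item $(U,V)$ is an Artin--Rees pair for every $V\in\mcU$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1)$\Rightarrow$(2) Let $\mfj$, $\mfa$, and $E$ be as in Definition~\ref{def:AR}. Put $W=U\cap V$ and $Q=i_{U*}(A/\mfa)$, and let $1\in Q(V)$ be the unit section. The module $Q(V)/\mfj1$ vanishes on $W$, so its direct image under $i_V$ vanishes on $U$. Hence
\[
N=\Ker\bigl(Q\to i_{V*}(Q(V)/\mfj1)\bigr)
\]
satisfies $N(U)=A/\mfa$ and $N(V)=\mfj1$.

We have $E\in\gen{N}|_U$. By (1), $i_{U*}E$ is a subobject of a quotient $L$ of a direct sum of copies of $N$. Since $L(U)$ is an $A/\mfa$-module, the inclusion $E\to L(U)$ has a retraction. Its adjoint $L\to i_{U*}E$ is a retraction of $i_{U*}E\to L$, because $i_{U*}$ is fully faithful. Therefore $i_{U*}E$ is the sum of the images of the morphisms $N\to i_{U*}E$. By adjunction, each such morphism is induced by a map $A/\mfa\to E$, $1\mapsto e$, and its image on $V$ is $\mfj\, e|_W$. Thus $E(W)=\mfj\cdot E$.

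(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1) Since $i_{U*}$ preserves directed unions, we may assume that $P$ is finitely generated. Let $\mfa=\Ann P$, and embed $P$ into an injective $A/\mfa$-module $E$. The module $A/\mfa$ embeds into a finite direct sum of copies of $P$, so it lies in $\mcY|_U$. By \eqref{eq:lattice}, the sheaf $Q=i_{U*}(A/\mfa)$ has a subobject $N\in\mcY$ with $(Q/N)|_U=0$. Each $e\in E$ gives a morphism $N\subset Q\to i_{U*}E$, and together these give
\[
\varphi\colon\bigoplus_{e\in E}N\to i_{U*}E.
\]
Let $V\in\mcU$, and choose $\mfj$ for the pair $(U,V)$. Since $Q/N$ vanishes on $U\cap V$, we have $\mfj^k1\subset N(V)$ for some $k\geq 1$. So the image of $\varphi$ on $V$ contains $\mfj^k\cdot E$, which is $(i_{U*}E)(V)$ by \eqref{eq:powers}. Hence $\varphi$ is an epimorphism, and $i_{U*}P\subset i_{U*}E$ belongs to $\mcY$.
\end{proof}

An ideal $\mfi$ of a ring $A$ has the \emph{Artin--Rees property} if for each ideal $\mfb\subset A$ there is $n$ with $\mfb\cap\mfi^n\subset\mfi\mfb$. All ideals of a noetherian ring have it. Part (1) of the next result rests on the observation that Gabber uses for separated schemes in \cite{Brandenburg}. The first step in the proof of (2) is classical (cf.\ \cite[Section~VII.4]{Stenstrom}).

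\begin{Proposition}\label{prop:pairs}
Let $U=\Spec A$ and $V=\Spec B$ be open affine subschemes of $X$. Each of the following conditions implies that $(U,V)$ is an Artin--Rees pair.
\begin{enumerate}
\item $U\cup V$ is separated.
\item $U\setminus V$ is the zero locus of a finitely generated ideal $\mfi\subset A$ with the Artin--Rees property. This holds in particular if $A$ is noetherian.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $W=U\cap V$, and let $\mfj$, $\mfa$, and $E$ be as in Definition~\ref{def:AR}.

(1) The scheme $W$ is affine and $A\otimes B\to\OX(W)$ is surjective. Hence $E(W)=\OX(W)\otimes_AE=B\cdot E$. As $\mfj$ generates the unit ideal of $\OX(W)$, we get $E(W)=\mfj E(W)=\mfj\cdot E$.

(2) Call an element of a module \emph{torsion} if a power of $\mfi$ kills it. We first check that an essential extension of a torsion module is torsion. It suffices to treat a cyclic module $A/\mfc$ whose torsion submodule is essential. With $\mfb=(\mfc:\mfi)$, the submodule $\mfb/\mfc$ is essential too. For large $n$ we have $\mfb\cap(\mfi^n+\mfc)\subset\mfi\mfb+\mfc=\mfc$, and so $\mfi^n\subset\mfc$.

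It follows that the torsion submodule of $E$ is an injective $A/\mfa$-module, hence a direct summand. It vanishes on $W$, so we may assume that $E$ is torsionfree. Then $E\to E(W)$ is an injection of torsionfree $A/\mfa$-modules with torsion cokernel. It splits, so $E=E(W)$. In particular, $E$ is a module over the ring $D=(A/\mfa)(W)$. Every $A$-linear map $D\to E$ is $D$-linear, because the cokernel of $A\to D$ is torsion.

Let $g_1,\dots,g_r$ generate $\mfj$. They have no common zero on $W$, so the map $D\to D^r$, $d\mapsto(g_ld)_l$, is injective. Given $e\in E$, extend the map $D\to E$, $d\mapsto de$, to $D^r$. The extension is $D$-linear, and so $e=\sum_lg_le_l$ with $e_l\in E$.
\end{proof}

The last result of this section recovers a sheaf from the sheaves $M^U$. For a point $x$ of a locally noetherian scheme $S$, let $E(x)$ be the injective envelope of the residue field over $\mcO_{S,x}$. Let $J(x)$ be the quasi-coherent sheaf with sections $E(x)$ on the open sets containing $x$ and $0$ on the others. We use Hartshorne's theorem that every object of $\QCoh S$ embeds into a direct sum of sheaves $J(x)$ (\cite[Section~II.7]{Hartshorne}; see also \cite[Theorem~7.4]{Kanda}).

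\begin{Lemma}\label{lem:infinity}
Assume that $X$ is noetherian at infinity, and let $\mcU$ be an open affine cover. Then every $M\in\QCoh X$ belongs to $\gen{\bigoplus_{U\in\mcU}M^U}$.
\end{Lemma}

\begin{proof}
Let $S$ be the largest locally noetherian open subscheme of $X$. Take $U_1,\dots,U_n\in\mcU$ whose union $X'$ satisfies $X=X'\cup S$. Embed $M|_S$ into $J'\oplus J''$, where $J'$ is a direct sum of sheaves $J(x)$ with $x\in X'$, and $J''$ is one with $x\notin X'$. Since $J''$ vanishes on $S\cap X'$, the sheaves $\Ker(M|_S\to J'')$ and $M|_{X'}$ glue to a subobject $M'$ of $M$.

The kernel of $M'\to\bigoplus_{l=1}^nM^{U_l}$ vanishes on $X'$, and on $S$ it embeds into $J'$. A nonzero local section of $J'$ has a nonzero germ at some point of $X'$. So the kernel is zero, and $M'\in\gen{\bigoplus_{U}M^U}$. Since $M'|_{X'}=M|_{X'}$ and $X'$ can be made to contain any given member of $\mcU$, the sheaf $M$ is the sum of such subobjects $M'$.
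\end{proof}

\section{Classification of prelocalizing subcategories}\label{sec:preloc}

We can now prove the criterion, and then we make it explicit in special cases.

\begin{Theorem}\label{thm:preloc}
Let $X$ be a quasi-separated scheme which is noetherian at infinity, and let $\mcU$ be an open affine cover of $X$. The following are equivalent.
\begin{enumerate}
\item $\mcY\mapsto\mcF(\mcY)$ is a bijection from the prelocalizing subcategories of $\QCoh X$ to the local filters of $\OX$.
\item $\mcY=\hY$ for every prelocalizing subcategory $\mcY$.
\item Every pair of open affine subschemes of $X$ is an Artin--Rees pair.
\item $(U,V)$ is an Artin--Rees pair for all $U,V\in\mcU$.
\end{enumerate}
When they hold, the inverse of the bijection is $\mcF\mapsto\mcY(\mcF)$.
\end{Theorem}

\begin{proof}
By Propositions~\ref{prop:standard} and \ref{prop:hull}, both (1) and (2) say that all prelocalizing subcategories are standard, and the inverse is then as stated. If (2) holds, Lemma~\ref{lem:push} shows that condition (1) of Proposition~\ref{prop:key} holds for every $U$. This gives (3), which implies (4). Assume (4), and let $M\in\hY$. Proposition~\ref{prop:key} gives $M^U\in\mcY$ for all $U\in\mcU$, and Lemma~\ref{lem:infinity} gives $M\in\mcY$.
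\end{proof}

\begin{Remark}
For an arbitrary quasi-separated scheme, the same proof shows that (1) is equivalent to (3) together with the condition that each $M$ lies in $\mcY=\gen{\bigoplus_UM^U}$, where $U$ runs over all open affine subschemes. This condition is necessary because $M\in\hY$. It is not automatic, as Example~\ref{ex:sep} shows.
\end{Remark}

\begin{Corollary}\label{cor:sep}
The conditions of Theorem~\ref{thm:preloc} hold if, for all $U,V\in\mcU$, either $U$ is noetherian or $U\cup V$ is separated. In particular, they hold for all quasi-compact separated schemes and all locally noetherian schemes.
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{prop:pairs}.
\end{proof}

For a principal overlap, the injective modules can be eliminated from the criterion.

\begin{Proposition}\label{prop:colon}
Let $U=\Spec A$ and $V=\Spec B$ be open affine subschemes with $U\cap V=D(f)$ for some $f\in A$. Then $(U,V)$ is an Artin--Rees pair if and only if, for each ideal $\mfa\subset A$, there are $m\geq1$ and $a_1,\dots,a_r\in A$ such that each $a_l/f^m$ lies in the image of $B\to A_f$ and
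\[
(\mfa:a_1)\cap\dots\cap(\mfa:a_r)\subset(\mfa:f^{m-1}).
\]
\end{Proposition}

\begin{proof}
Since $\mfj A_f=A_f$, the equality $E_f=\mfj\cdot E$ is equivalent to $E_f=B\cdot E$. By iteration, this holds if and only if $e/f\in B\cdot E$ for all $e\in E$.

Given $m$ and the $a_l$, and given $e\in E$, the rule $(a_lx)_l\mapsto f^{m-1}xe$ defines a map from a cyclic submodule of $(A/\mfa)^r$ to $E$. Extending it to $(A/\mfa)^r$, we get $f^{m-1}e=\sum_la_le_l$ with $e_l\in E$. So $e/f\in B\cdot E$.

Conversely, embed $A/\mfa$ into an injective $A/\mfa$-module $E$, and let $e$ be the image of $1$. Write $e/f=\sum_l(a_l/f^m)e_l$ with $a_l/f^m$ in the image of $B$. After multiplying numerators and denominators by a power of $f$, we have $f^{m-1}e=\sum_la_le_l$ in $E$. The inclusion of colon ideals follows.
\end{proof}

For an ideal $\mfi$ of a ring $A$, let $X(A,\mfi)$ be the scheme obtained by gluing two copies $U$ and $V$ of $\Spec A$ along the complement $W$ of the zero locus of $\mfi$. It is quasi-separated if $\mfi$ is finitely generated. Verdier used a scheme of this kind to exhibit the bad behavior of injective modules over non-noetherian rings \cite[Expos\'e~II, Appendice~I]{SGA6}. The next result explains our terminology.

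\begin{Theorem}\label{thm:double}
Let $\mfi$ be a finitely generated ideal of a ring $A$. The conditions of Theorem~\ref{thm:preloc} hold for $X(A,\mfi)$ if and only if $\mfi$ has the Artin--Rees property.
\end{Theorem}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:pairs}. Assume that $(U,V)$ is an Artin--Rees pair, and let $\mfb$ be an ideal of $A$. Embed the $A/\mfb$-module $P=\mfi/\mfi\mfb$ into an injective $A/\mfb$-module $E$. The modules $P\subset A/\mfi\mfb$ agree on $W$, so $1$ is a section of $P$ over $W$. The functions on $V$ act on $E(W)$ in the same way as those on $U$, so our assumption implies that $E\to E(W)$ is surjective. Choose $e\in E$ restricting to $1$.

The map $\mfi\to E$ given by $a\mapsto(a\bmod\mfi\mfb)-ae$ vanishes on $W$ and has finitely generated image. Hence it vanishes on $\mfi^n$ for some $n\geq1$. For $a\in\mfb\cap\mfi^n$ we have $ae=0$, and therefore $a\in\mfi\mfb$.
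\end{proof}

\begin{Corollary}\label{cor:line1}
The conditions of Theorem~\ref{thm:preloc} hold for $X(R[t],(t))$ if and only if $R$ is noetherian.
\end{Corollary}

\begin{proof}
If $R$ is noetherian, so is $R[t]$. Otherwise, take ideals $\mfb_0\subsetneq\mfb_1\subsetneq\cdots$ of $R$ and put $\mfb=\bigoplus_n\mfb_nt^n$. For $n\geq1$, the part of degree $n$ of $\mfb\cap(t^n)$ is $\mfb_nt^n$, while that of $t\mfb$ is $\mfb_{n-1}t^n$. So $(t)$ does not have the Artin--Rees property.
\end{proof}

\section{Classification of localizing subcategories}\label{sec:loc}

In this section we bound the difference between $\mcY$ and $\hY$. It disappears for localizing subcategories.

\begin{Theorem}\label{thm:nilp}
Let $X$ be a quasi-separated scheme, let $U_1,\dots,U_n$ be open affine subschemes, and let $\mcY$ be a prelocalizing subcategory of $\QCoh X$.
\begin{enumerate}
\item If the $U_l$ cover $X$, then $\hY\subset\mcY^{*n}$.
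\item If the $U_l$ and a locally noetherian open subscheme cover $X$, then $\hY\subset\mcY^{*(n+1)}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In case (1), put $\varepsilon=0$ and $\mcU=\{U_1,\dots,U_n\}$. In case (2), put $\varepsilon=1$ and add noetherian open affine subschemes to obtain a cover $\mcU$. For $M\in\hY$, let $\nu(M)$ be the number of $l$ with $M|_{U_l}\neq0$. We prove $M\in\mcY^{*(\nu(M)+\varepsilon)}$ by induction on $\nu(M)$. By Lemma~\ref{lem:infinity}, it is enough to show that $M^U$ lies in this subcategory for each $U\in\mcU$.

If $U$ is one of the added members, then $\varepsilon=1$, and $M^U\in\mcY$ by Propositions~\ref{prop:key} and \ref{prop:pairs}. Let $U=U_l$. We may assume $M|_U\neq0$. By \eqref{eq:lattice} there is $N\subset M^U$ in $\mcY$ such that $Q=M^U/N$ vanishes on $U$. By Lemma~\ref{lem:push}, $Q$ lies in $\hY$ and vanishes on each $U_k$ on which $M$ vanishes. So $\nu(Q)<\nu(M)$, and $M^U\in\mcY*\mcY^{*(\nu(M)-1+\varepsilon)}$ by induction.
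\end{proof}

On a quasi-separated scheme, we call a local filter $\mcF$ a \emph{local Gabriel filter} if $\mcF|_U$ is a Gabriel filter for every open affine $U$. Over a noetherian ring, the Gabriel filters are the filters closed under products (\cite[Proposition~10.4]{Kanda}), which accounts for the form of Theorem~\ref{thm:Kanda}.

\begin{Theorem}\label{thm:loc}
Let $X$ be a quasi-separated scheme which is noetherian at infinity. Then $\mcY\mapsto\mcF(\mcY)$ is a bijection
\[
\{\,\text{localizing subcategories of }\QCoh X\,\}\to\{\,\text{local Gabriel filters of }\OX\,\},
\]
with inverse $\mcF\mapsto\mcY(\mcF)$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:nilp}, a localizing subcategory $\mcY$ equals $\hY$, so it is standard. It remains to decide when a standard subcategory $\mcY=\mcY(\mcF)$ is localizing. If each $\mcY|_U$ is localizing, then so is $\hY=\mcY$. Conversely, Lemma~\ref{lem:push} gives $\mcY|_U=\{\,P\mid i_{U*}P\in\mcY\,\}$. Since $i_{U*}$ is left exact, this class is stable under extensions if $\mcY$ is. Now use Proposition~\ref{prop:hull} and Theorem~\ref{thm:Gabriel}.
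\end{proof}

A standard subcategory is stable under tensoring with arbitrary quasi-coherent sheaves. So the tensor hypothesis in \cite{Garkusha} is automatically satisfied.

We show next that both hypotheses on $X$ are needed.

\begin{Lemma}\label{lem:bad}
Let $X$ be a scheme and $0\neq L\in\QCoh X$. Assume that no nonzero subobject of $L$ is a subquotient of $\OX$. Then $\OX$ lies in a proper localizing subcategory of $\QCoh X$.
\end{Lemma}

\begin{proof}
Let $E$ be the injective envelope of $L$. The subcategory $\{\,M\mid\Hom(M,E)=0\,\}$ is localizing and does not contain $L$. It contains $\OX$, since the image of a nonzero morphism $\OX\to E$ would meet $L$.
\end{proof}

\begin{Example}[A separated scheme]\label{ex:sep}
We use the notation of Example~\ref{ex:basic} and put $A_*=K$. For each map $\sigma\colon\mbN\to\mbN\cup\{*\}$ with $\sigma(r)=*$ for almost all $r$, let
\[
A_\sigma=\bigotimes_{r\in\mbN}A_{\sigma(r)},\qquad U_\sigma=\Spec A_\sigma,
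\]
where the tensor product is over $\mbQ$. Let $t_r$ be the element $t$ of the $r$-th factor. If $\sigma'$ arises from $\sigma$ by changing some values to $*$, then $U_{\sigma'}$ is the principal open subset of $U_\sigma$ defined by
\[
h_{\sigma,\sigma'}=\prod_{\sigma(r)\neq\sigma'(r)}(t_r-\sigma(r)).
\]
Let $\sigma\wedge\tau$ take the common value where $\sigma$ and $\tau$ agree, and the value $*$ elsewhere. Glue the $U_\sigma$ to a scheme $X$ with $U_\sigma\cap U_\tau=U_{\sigma\wedge\tau}$. The map $A_a\otimes A_b\to K$ is surjective for distinct $a,b\in\mbN\cup\{*\}$. Hence each $A_\sigma\otimes A_\tau\to A_{\sigma\wedge\tau}$ is surjective, and $X$ is separated. Let $L$ be the invertible sheaf with generators $u_\sigma$ on $U_\sigma$, related by $u_\sigma|_{U_{\sigma'}}=h_{\sigma,\sigma'}u_{\sigma'}$.

If $\sigma(r)=*$ and $a\in\mbN$, let $\sigma[r,a]$ be obtained by changing this value to $a$. The Pr\"ufer sequence for $t_r-a$ gives a residue map
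\[
\theta_{\sigma,r,a}\colon M(U_\sigma)\to M(U_{\sigma[r,a]}).
\]
Let $\mcY$ consist of the sheaves $M$ such that, whenever $\sigma(r)=*$ and $m\in M(U_\sigma)$, we have $\theta_{\sigma,r,a}(m)=0$ for almost all $a$. By naturality, $\mcY$ is prelocalizing.

Fix $\sigma$ and $r$ with $\sigma(r)=*$, and write $A_\sigma=C\otimes K$, where $K$ is the $r$-th factor. Write a nonzero element of $A_\sigma$ as $c=\sum_lc_l\otimes g_l$, with the $c_l$ linearly independent and $g_l\neq0$. For almost all $a$, every $g_l$ is a unit of $R_a$. For such $a$, computing on $\OX$ and on $L$ respectively, we find
\[
\theta_{\sigma,r,a}(c)=0,\qquad
\theta_{\sigma,r,a}(cu_\sigma)=\Bigl(\sum_lc_l\otimes\theta_a\Bigl(\frac{g_l}{t-a}\Bigr)\Bigr)u_{\sigma[r,a]}\neq0.
\]
Thus $\mcY$ contains $\OX$. Since every $\sigma$ takes the value $*$, it contains no nonzero subobject of $L$. By Lemma~\ref{lem:bad}, there is a localizing subcategory which is not standard.
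\end{Example}

\begin{Example}[A quasi-compact scheme]\label{ex:qc}
Let
\[
A=\mbQ[x_n,y_n\mid n\geq1]\big/\bigl(y_n^2\ (n\geq1),\ \ x_i^ny_n\ (1\leq i<n)\bigr),
\]
and let $X=X(A,(x_1,x_2,\dots))=U\cup V$, so that $W=\bigcup_iD(x_i)$. On $D(x_i)$ we have $y_n=0$ for $n>i$. Hence $u=1+\sum_ny_n$ is a well-defined unit on $W$. Let $L$ be obtained by gluing $\mcO_U$ and $\mcO_V$ by $u$.

We claim that $L(X)=0$. A global section is a pair $a,b\in A$ with $ua=b$ on $W$. Expand $a$ and $b$ in the monomial basis of $A$, and take $n$ larger than all indices and exponents that occur. Restricting to $D(x_n)$, we get
\[
x_n^N\bigl((1+y_1+\dots+y_n)a-b\bigr)=0
\]
for some $N$. The part of degree one in $y_n$ is $x_n^Ny_na=0$. By the choice of $n$, multiplication by $x_n^Ny_n$ sends the monomials occurring in $a$ or $b$ to distinct basis monomials. So $a=0$, and then $b=0$.

Let $I\subset\OX$, and let $\psi\colon I\to L$ be a morphism. The ideals $I(U)$ and $I(V)$ of $A$ agree on $W$. So the elements of $I(U)\cap I(V)$ give global sections of $I$ which generate $I|_W$. They are killed by $\psi$, and hence the image of $\psi$ vanishes on $W$. Every section of this image over $U$ or $V$ then extends by zero to a global section of $L$. Therefore $\psi=0$, and Lemma~\ref{lem:bad} applies again.
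\end{Example}

\section{Classification of closed subcategories}\label{sec:closed}

In this section $X$ is an arbitrary scheme. Gabber's proof in \cite{Brandenburg} embeds a sheaf on a separated scheme into a product of globally generated sheaves. We adapt that argument to a setting where such an embedding exists only for the factors of a filtration.

Call a morphism $M\to G$ \emph{admissible} if $G$ is generated by global sections and $G\in\gen{M}$. Let $\rho(M)$ be the intersection of the kernels of all admissible morphisms from $M$. Then $M/\rho(M)$ embeds into a product of their targets.

\begin{Lemma}\label{lem:rho}
Let $n\geq1$, and assume that $\rho^n(M)=0$ for all $M\in\QCoh X$. Let $\mcY$ be a closed subcategory, and let $I$ be the smallest element of $\mcF(\mcY)$. Then $\mcY\subset\mcY_{I^n}$ and $\mcY_I\subset\mcY^{*n}$.
\end{Lemma}

\begin{proof}
A globally generated sheaf $G$ is a sum of subobjects of the form $\OX/I'$. So it lies in $\mcY$ if and only if $IG=0$.

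Let $M\in\mcY$. The target of each admissible morphism from $M$ lies in $\mcY$, and hence $IM\subset\rho(M)$. Applying this to each $\rho^k(M)$ gives $I^nM=0$.

Let $M\in\mcY_I$. The target of each admissible morphism from $M$ is killed by $I$, so it lies in $\mcY$. Hence $M/\rho(M)\in\mcY$. Applying this to each $\rho^k(M)$ gives $M\in\mcY^{*n}$.
\end{proof}

Without quasi-separatedness, direct images from open affine subschemes need not be quasi-coherent. We use the canonical morphisms $j_x\colon\Spec\OXx\to X$ instead.

\begin{Lemma}\label{lem:stalk}
Let $M\in\QCoh X$ and $x\in X$.
\begin{enumerate}
\item Let $P$ be a quotient of the $\OXx$-module $M_x$. Assume that $X$ has an open affine cover $\mcU$ such that $\widetilde P$ vanishes on $j_x^{-1}(U)$ for each $U\in\mcU$ not containing $x$. Then $\rho(M)_x\subset\Ker(M_x\to P)$.
\item If $\OXx$ is noetherian, then $\rho(M)_x=0$.
\end{enumerate}
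\end{Lemma}

\begin{proof}
(1) Let $G=j_{x*}\widetilde P$ and $U\in\mcU$. If $x\notin U$, then $G|_U=0$. If $x\in U$, then $j_x$ factors through $U$, and $G|_U$ is the sheaf associated to the $\OX(U)$-module $P$. So $G$ is quasi-coherent and is generated by $G(X)=P$. The canonical morphism $\varphi\colon M\to G$ induces $M_x\to P$ on the stalks at $x$. Each $r\in\OXx$ acts as an endomorphism of $G$. The images of the morphisms $r\varphi$ sum to $G$, because $M(U)$ generates $M_x$ over $\OXx$ when $x\in U$. Thus $\varphi$ is admissible.

(2) Let $0\neq m\in M_x$, and let $P$ be the quotient of $M_x$ by a submodule which is maximal among those not containing $m$. Then $P$ is an essential extension of the residue field. As $\OXx$ is noetherian, $\widetilde P$ is supported at the closed point. So (1) applies with any cover, and $m\notin\rho(M)_x$.
\end{proof}

\begin{Theorem}\label{thm:closed}
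Let $X$ be a scheme whose local rings are noetherian. Then $I\mapsto\mcY_I$ is a bijection from the quasi-coherent ideals of $\OX$, or equivalently the closed subschemes of $X$, to the closed subcategories of $\QCoh X$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:stalk}~(2), we can take $n=1$ in Lemma~\ref{lem:rho}. So each closed subcategory has the form $\mcY_I$. The rest is Proposition~\ref{prop:standard}.
\end{proof}

\begin{Example}\label{ex:closed}
Let $(e_n)$ be a Pr\"ufer sequence for $f\in A$ with $e_1\neq0$, and let $X=X(A,(f))=U\cup V$. Let $\mcY$ be the prelocalizing subcategory of sheaves $M$ on which the residue map $\theta\colon M(V)\to M(U)$ vanishes. It contains $\OX$ but not $i_{U*}\mcO_U$.

For any $M$, the image of $\theta$ is an $A$-submodule of $M(U)$ which vanishes on $D(f)$. Gluing it with the zero sheaf on $V$ gives a subobject of $M$. This is the smallest subobject with quotient in $\mcY$, since $M/L\in\mcY$ if and only if $L(U)$ contains the image of $\theta$. Thus $\mcY$ is closed and not standard.

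For the ring $A_0$ of Example~\ref{ex:basic} and $f=t$, the scheme $X$ has three points and affine diagonal. Hence the assertion of Rosenberg mentioned in the introduction fails for quasi-separated schemes.
\end{Example}

\begin{Corollary}\label{cor:line2}
Let $X=X(R[t],(t))$. All closed subcategories of $\QCoh X$ are standard if and only if all local rings of $R$ are noetherian.
\end{Corollary}

\begin{proof}
If the local rings of $R$ are noetherian, so are those of $X$, and Theorem~\ref{thm:closed} applies.

Otherwise there are a maximal ideal $\mfm$ and elements $a_1,a_2,\ldots\in R$ such that the ideals $\mfb_n=(a_1,\dots,a_n)$, $n\geq0$, form a strictly increasing chain in $R_\mfm$. Put $k=R/\mfm$ and $\mfc_n=\mfb_{n-1}+\mfm\mfb_n$ for $n\geq1$. Then $\mfc_n\subset\mfb_n\subset\mfc_{n+1}$, and $\mfb_n/\mfc_n\cong k$ by Nakayama's lemma. The ideals
\[
\mfb=\bigoplus_{d\geq1}\mfb_{\lfloor\sqrt d\rfloor}t^d,\qquad\mfc=\bigoplus_{d\geq1}\mfc_{\lfloor\sqrt d\rfloor}t^d
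\]
of $R[t]$ satisfy $\mfb/\mfc\cong\bigoplus_{n\geq1}k[t]/(t^{2n+1})$. This module surjects onto $k[t,t^{-1}]/k[t]$. So there is an ideal $\mfa\subset\mfb$ with $\mfb/\mfa\cong k[t,t^{-1}]/k[t]$, and $R[t]/\mfa$ contains a Pr\"ufer sequence for $t$ with $e_1\neq0$.

Consider the closed subscheme $Z=X(R[t]/\mfa,(t))$ of $X$, with ideal $I$. Direct image identifies $\QCoh Z$ with $\mcY_I$ and preserves products. By Example~\ref{ex:closed}, there is a closed subcategory of $\QCoh X$ which contains $\OX/I$ and is strictly smaller than $\mcY_I$. It is not standard.
\end{proof}

\section{Classification of bilocalizing subcategories}\label{sec:biloc}

For bilocalizing subcategories it is enough that some power of $\rho$ vanishes, and this requires no separation axiom. The affine case of the following theorem is due to Jans \cite{Jans}.

\begin{Theorem}\label{thm:biloc}
Let $X$ be a scheme which is noetherian at infinity. Then $I\mapsto\mcY_I$ is a bijection
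\[
\{\,I\subset\OX\mid I^2=I\,\}\to\{\,\text{bilocalizing subcategories of }\QCoh X\,\}.
\]
\end{Theorem}

\begin{proof}
Take an open affine cover $\mcU$ consisting of $U_1,\dots,U_n$ and some further members, all of the latter noetherian. For $x\in X$, let $d(x)$ be the number of $l$ with $x\in U_l$. Let $M\in\QCoh X$. By Lemma~\ref{lem:stalk}~(2), $\rho(M)$ vanishes on the further members. We show by induction on $k=0,\dots,n$ that
\[
\rho^{k+1}(M)_x=0\quad\text{whenever }d(x)>n-k.
\]
For $k=0$ there is nothing to prove. Assume the claim for some $k<n$, put $N=\rho^{k+1}(M)$, and let $d(x)=n-k$. Let $U\in\mcU$ with $x\notin U$, and let $y\in U$ be a generization of $x$. If $U$ is one of the further members, then $N_y=0$. If $U=U_l$, then $d(y)>d(x)$, because $y$ also lies in every open set containing $x$. So again $N_y=0$. Thus Lemma~\ref{lem:stalk}~(1) applies to $N$ and $P=N_x$, and it gives $\rho(N)_x=0$. This completes the induction, and we conclude that $\rho^{n+1}(M)=0$.

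Let $\mcY$ be bilocalizing, and let $I$ be the smallest element of $\mcF(\mcY)$. Lemma~\ref{lem:rho} gives $\mcY_I\subset\mcY\subset\mcY_{I^{n+1}}$. Since $\OX/I^2\in\mcY_I*\mcY_I\subset\mcY$, we have $I^2=I$, and hence $\mcY=\mcY_I$. Proposition~\ref{prop:standard} completes the proof.
\end{proof}

The same bijection holds for separated schemes, by Gabber's theorem and Proposition~\ref{prop:standard}. To break it on a quasi-separated scheme, we construct residue maps each of which is a composite of two others.

\begin{Example}\label{ex:cantor}
Let $S$ and $T$ range over the open and closed subsets of the Cantor set, with $T$ nonempty, and write $+$ for symmetric difference. Let $A$ be the $\mbQ$-algebra with generators $f_T$ and $e_{T,n}$ ($n\geq0$) and relations
\[
e_{T,0}=0,\quad f_Te_{T,n+1}=e_{T,n},\quad f_{T\sqcup T'}=f_Tf_{T'},\quad e_{T\sqcup T',n}=e_{T,n}e_{T',n}.
\]

We first check that $e_{T,1}\neq0$. If it were zero, this would follow from finitely many relations. Choose a partition of the Cantor set into nonempty open and closed sets $T_1,\dots,T_r$ such that $T$ and all sets occurring in these relations are unions of parts. Let $A_0$, $t$, and $(e_n)$ be as in Example~\ref{ex:basic}. For a nonempty union of parts $T'$, send $f_{T'}$ (resp.\ $e_{T',n}$) to the tensor in $A_0^{\otimes r}$ having $t$ (resp.\ $e_n$) in the places $l$ with $T_l\subset T'$, and $1$ elsewhere. Send the other generators to $0$. The chosen relations are satisfied and the image of $e_{T,1}$ is nonzero, a contradiction.

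Put $f_\emptyset=1$. Take a copy $U_S$ of $\Spec A$ for each $S$, and glue $U_S$ to $U_{S'}$ by the identity of $D(f_{S+S'})$. This is possible because $f_{S+S''}$ divides $f_{S+S'}f_{S'+S''}$. We obtain an $A$-scheme $X$ with affine diagonal. The Pr\"ufer sequence $(e_{T,n})_n$ gives $A$-linear residue maps
\[
\theta_T\colon M(U_S)\to M(U_{S+T})
\]
for all $S$. They satisfy
\begin{equation}\label{eq:compose}
\theta_{T\sqcup T'}=\theta_{T'}\theta_T.
\end{equation}
Indeed, given $m\in M(U_S)$, for large $n$ there are $p\in M(U_{S+T})$ and $q\in M(U_{S+T+T'})$ with $p=f_T^nm$ and $q=f_{T'}^np$ on the respective overlaps. The intersection $U_S\cap U_{S+T+T'}$ lies in $U_{S+T}$, and on it $q=f_{T\sqcup T'}^nm$. So both sides of \eqref{eq:compose} send $m$ to $e_{T,n}e_{T',n}q$.

Let $\mcY$ be the prelocalizing subcategory of sheaves on which all these maps vanish. It contains $\OX$. It does not contain the direct image of $\mcO_{U_S}$, since $e_{T,1}\neq0$.

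The subcategory $\mcY$ is localizing. If $L\subset M$ with $L,M/L\in\mcY$, then each residue map sends sections of $M$ to sections of $L$, so any composite of two vanishes on $M$. Every $T$ is a disjoint union of two nonempty open and closed sets, and \eqref{eq:compose} gives $M\in\mcY$.

Finally, $\mcY$ is closed. Fix $M$ and $T$, and let $L_S$ be the image of $\theta_T\colon M(U_{S+T})\to M(U_S)$. We compare $L_S$ and $L_{S+T'}$ on the overlap $D(f_{T'})$. If $T\cap T'\neq\emptyset$, then $f_{T'}^ne_{T,n}$ is a multiple of $f_{T\cap T'}^ne_{T\cap T',n}=0$, so both vanish there. In the remaining case, invert $f_{T'}$. This identifies $M(U_{S+T})$ with $M(U_{S+T'+T})$ and $M(U_S)$ with $M(U_{S+T'})$, and the two maps $\theta_T$ become equal, being given by the same formula. So the $L_S$ glue to a subobject $L^T$ of $M$. The sum $\sum_TL^T$ is the smallest subobject of $M$ with quotient in $\mcY$.

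Thus $\mcY$ is a bilocalizing subcategory which is not standard.
\end{Example}

The same scheme shows that the bound in Theorem~\ref{thm:nilp}~(1) cannot be lowered.

\begin{Example}\label{ex:sharp}
Let $n\geq2$. In Example~\ref{ex:cantor}, choose pairwise disjoint $T_1,\dots,T_{n-1}$, and put $S_l=T_1\cup\dots\cup T_l$ for $0\leq l\leq n-1$. The scheme $X'=U_{S_0}\cup\dots\cup U_{S_{n-1}}$ is covered by $n$ open affine subschemes. Let $\mcY\subset\QCoh X'$ be defined by the vanishing of the $n-1$ maps $\theta_{T_l}\colon M(U_{S_{l-1}})\to M(U_{S_l})$. It contains $\mcO_{X'}$, so $\hY=\QCoh X'$.

If $M$ has a filtration with factors in $\mcY$, each of these maps lowers the filtration by one step. Hence their composite vanishes on $\mcY^{*(n-1)}$. By \eqref{eq:compose} the composite is $\theta_{S_{n-1}}$, which is nonzero on the direct image of the structure sheaf of $U_{S_{n-1}}$. Therefore $\hY\not\subset\mcY^{*(n-1)}$.
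\end{Example}

\end{document}
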